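# ON THE DEGREE OF PATH-PAIRABLE GRAPHS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a finite simple graph with $n\ge 2k$ vertices. One says that $G$ is *$k$-path-pairable* if, for any $2k$ distinct vertices $x_1,y_1,\dots,x_k,y_k$, there are $k$ edge-disjoint paths joining $x_i$ to $y_i$. When $n=2k$, so that every vertex is a terminal, $G$ is called *path-pairable*, see [CFGLS]. We ask how large a path-pairable graph of given maximum degree can be. Logarithms are natural.

The answer is essentially the factorial of the degree.

**Theorem A.**

*(i) A path-pairable graph of maximum degree at most $d$ has at most $42\,(d+1)!$ vertices.*

*(ii) There is an absolute constant $C$ such that, for every large $d$ and every even $n$ with*
$$d^5\le n\le d!\,\exp\big(-C\sqrt d\,\log^2 d\big),$$
*there is a path-pairable graph with $n$ vertices and maximum degree at most $d$.*

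The problem is due to Faudree, Gyárfás and Lehel [FGL2], who proved the upper bound $2d^d$. For even $n$, let $\Delta(n)$ be the least maximum degree of a path-pairable graph on $n$ vertices. Their result gives $\Delta(n)\ge(1+o(1))\log n/\log\log n$, and this was conjectured to be asymptotically sharp, see [GMM1]. The best construction recorded in [GMPS] is that of Győri, Mezei and Mészáros [GMM1], with degree $O(\log n)$.

More follows from the work on disjoint paths in expanders [PU], [BFU], [F]. Alon and Capalbo [AC] join any $c\,nd\log d/\log n$ pairs in a sufficiently strong $d$-regular expander, provided that no vertex is a terminal more than $d/3$ times. This already implies $\Delta(n)=O(\log n/\log\log n)$, that is, path-pairable graphs with $d^{c'd}$ vertices for some small $c'>0$.

Theorem A replaces both bounds, $d^{c'd}$ and $2d^d$, by $((1+o(1))\,d/e)^d$. So the conjecture holds with leading constant $1$, although the bound $2d^d$ is too large by an exponential factor. We prove a more general statement, for any number $k$ of pairs, in Theorem (3.1).

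In terms of the degree, we get the following three-term expansion.

**Corollary B.**

*Let $n$ be even and large, and let $m$ be the least integer with $m!\ge n$. Then*
$$m-2\le \Delta(n)\le m+O(\sqrt m\,\log m).$$
*In particular*
$$\Delta(n)=\frac{\log n}{\log\log n-\log\log\log n-1+o(1)} .$$

Throughout, $\lambda=\log d$ and all implied constants are absolute. Except in Theorem A (i) and Theorem (3.1)(i), we assume that $d$ is large and $n\ge d^5$. We use twice the inequality
$$M(M-1)\cdots(M-u+1)\ge (M!)^{u/M}\ge (M/e)^u\qquad(0\le u\le M).\tag{$*$}$$

## 2. Growth of balls after deleting edges

(2.1) For a set $S$ of vertices in a multigraph, let $\partial S$ be the set of edges with exactly one end in $S$. There is an absolute constant $a\ge1$ such that every finite set $X$ carries a multigraph of maximum degree at most $a$ with
$$|\partial S|\ge |S|\qquad\text{whenever } |S|\le |X|/2 .$$
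Indeed, take a bounded-degree expander, see [HLW], and repeat its edges a bounded number of times. Below, an *expander on $X$* means such a multigraph.

In an expander, any two sets $S,T$ of the same size are *linked*: there are edge-disjoint paths, possibly of length zero, matching $S$ bijectively with $T$. This follows from the max-flow min-cut theorem, since for every $Z\subset X$
$$|S\cap Z|-|T\cap Z|\le\min(|Z|,|X\setminus Z|)\le|\partial Z| .$$

The next lemma is a form of the usual pruning argument, compare [BBCES].

**(2.2) Lemma.** *Delete $f\le N/20$ edges from an expander on a set $X$ of size $N$. Then there is a set $W\subset X$ with $|X\setminus W|\le 2f$ and the following property. For every nonempty $S\subset W$ and every $i\ge0$, all but at most*
$$\frac{N^2}{|S|}\,e^{-i/(3a)}$$
*vertices of $W$ are within distance $i$ of $S$ in the remaining graph.*

We call $W$ a *core* of the remaining graph.

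*Proof.* Write $\partial'$ for the boundary in the remaining graph. Let $Z$ be a largest set, possibly empty, with $|Z|\le N/2$ and $|\partial'Z|\le|Z|/2$. Since $|\partial'Z|\ge|Z|-f$, we have $|Z|\le2f$. Put $W=X\setminus Z$.

Every nonempty $S\subset W$ with $|S|\le N/2$ sends at least $|S|/2$ remaining edges to $W\setminus S$. If $|S|+|Z|\le N/2$, this follows from $|\partial'(S\cup Z)|>(|S|+|Z|)/2$, which holds by the maximality of $Z$. Otherwise $|S|>N/2-2f\ge4f$, and the number of such edges is at least $|S|-f-|\partial'Z|\ge|S|-2f\ge|S|/2$.

Thus the successive neighbourhoods of $S$ in $W$ grow by a factor at least $1+1/(2a)\ge e^{1/(3a)}$ until they contain more than half of $W$. This takes at most $3a\log(N/|S|)$ steps. Two nonempty sets $S,T\subset W$ are therefore at distance at most $3a\log\big(N^2/(|S||T|)\big)$. Apply this to the set $T$ of vertices of $W$ at distance more than $i$ from $S$. ∎

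**(2.3) Definition.** A simple graph on $n$ vertices is *locally sparse* if its maximum degree is at most $d$ and every set of $s\le n/d^4$ vertices spans at most $3s/2$ edges.

**(2.4) Lemma.** *For every integer $1\le d_0\le d$ there is a locally sparse graph with maximum degree at most $d_0$ and average degree at least $d_0-1$.*

*Proof.* Take $d_0$ independent uniformly random perfect matchings of a fixed set of $2\lfloor n/2\rfloor$ vertices. Let $1\le s\le n/d^4$ and $q=\lceil3s/2\rceil$. The probability that $q$ prescribed pairs lie in prescribed matchings is at most $(2/n)^q$. Inside a given set of size $s$, there are at most $(eds^2/(2q))^q\le(ds)^q$ such prescriptions. So the probability that some set of size $s$ spans $q$ edges or more is at most
$$\Big(\frac{en}{s}\Big)^s\Big(\frac{2ds}{n}\Big)^{3s/2}\le\Big(\frac{8}{\sqrt d}\Big)^s .$$
The sum over $s$ is less than $1/2$.

The expected number of repetitions of edges is at most $d^2/2$, so with probability at least $1/2$ there are at most $d^2$. Choose an outcome with both properties and delete the repetitions. At least $d_0(n-1)/2-d^2\ge n(d_0-1)/2$ edges remain. ∎

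(2.5) For $\sqrt d\le D\le d$ put
$$g(D)=\log D-\frac{6\lambda}{D},\qquad t(D)=\Big\lfloor\frac{\log n}{g(D)}\Big\rfloor .$$
The function $g$ is positive and increasing on this interval.

The next result says that, in every subgraph of a locally sparse graph, some ball grows at almost the rate given by the average degree. Passing first to a subgraph of large minimum degree could lose a factor $2$ at each step, and hence $2^d$ in Theorem A. We use instead a stationary random walk, as in the proofs of the Moore bound for irregular graphs in [AHL] and [BR].

**(2.6) Lemma.** *Let $H$ be a spanning subgraph of a locally sparse graph, with average degree at least $D\ge\sqrt d$. Then some ball of radius $t(D)$ in $H$ has more than $n/d^4$ vertices.*

*Proof.* Put $t=t(D)$, and suppose that every ball $B(x)$ of radius $t$ has at most $n/d^4$ vertices.

Fix $x$ and put two tokens on each edge of $H[B(x)]$. By local sparsity and Hall's theorem, we can move each token to an end of its edge so that no vertex receives more than three tokens. Call a step $u\to v$ *regular for $x$* if $v$ receives both tokens of $uv$. Each vertex is entered by at most one regular step. Inside the ball, each vertex is left by at most three steps which are not regular.

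Let $X_0,\dots,X_t$ be the simple random walk on $H$, where $X_0$ is chosen with probability proportional to its degree. Write $\mathrm{Ent}$ for entropy. By stationarity and the convexity of $z\log z$,
$$\mathrm{Ent}(X_1,\dots,X_t\mid X_0)=t\sum_v\frac{\deg v}{2|E(H)|}\log\deg v\ge t\log D .$$

For $i<t$, all neighbours of $X_i$ lie in $B(X_0)$. Hence the probability $q$ that $X_i\to X_{i+1}$ is not regular for $X_0$ satisfies
$$q\le\mathbb E\,[3/\deg X_i]\le 3/D .$$
When the step is regular, $X_0$ and $X_{i+1}$ determine $X_i$. In any case there are at most $d$ possibilities for $X_i$. Therefore
$$\mathrm{Ent}(X_i\mid X_0,X_{i+1})\le q\log(e/q)+q\lambda\le\frac3D\log\frac{edD}{3}\le\frac{6\lambda}{D}.$$
Revealing the walk backwards from $X_t$, we get
$$t\log D\le \mathrm{Ent}(X_t\mid X_0)+\frac{6\lambda t}{D}\le\log\frac n{d^4}+\frac{6\lambda t}{D}.$$
Thus $t\,g(D)\le\log(n/d^4)$. But $t\,g(D)>\log n-g(D)\ge\log(n/d)$, a contradiction. ∎

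## 3. The factorial of the degree determines the number of pairs

Theorem A is the case $n=2k$ of the next result, since $e^{1+e}<42$.

**Theorem (3.1)**

*Let $2\le2k\le n$.*

*(i) If a graph with $n$ vertices and maximum degree at most $d$ is $k$-path-pairable, then*
$$2k\log(2k/e)\le n\big(\log(d+1)!+e\big).$$

*(ii) There is an absolute constant $C$ such that, if $d$ is large, $n\ge d^5$ and*
$$2k\log n\le n\big(\log d!-C\sqrt d\,\log^2d\big),\tag{$**$}$$
*then there is a $k$-path-pairable simple graph with $n$ vertices and maximum degree at most $d$.*

Two comments may help in reading the proof.

(a) The factorial appears for different reasons in the two parts. In (i) it comes from the number of ways to pair off the edges at a vertex; this is the method used by Shannon [S] for switching networks. In (ii) the paths are chosen one by one. A path chosen when the unused edges have average degree $D$ takes about $\log n/\log D$ of them, and $\int_0^d\log D\,dD=\log d!-O(\lambda)$.

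(b) One large ball does not give a short path between two *prescribed* vertices, and growing a large ball from each of them would double the length. We overcome this with an auxiliary graph of degree $O(\sqrt d\,\lambda)$. The main step is Lemma (3.5), where the failure probability is small enough for a union bound over *all* possible sets of unused edges. Assigning separate tasks to edge-disjoint subgraphs, and moving the terminals by a preliminary flow, are ideas from [BFU] and [F].

*(3.2) PROOF of Theorem (3.1)(i)*

Fix $2k$ terminals and put a marker on each. Consider edge-disjoint paths realizing a pairing of these terminals, and let $J$ be the set of unused edges. At each vertex $v$, the paths induce a perfect matching on the set formed by the used edges at $v$ and the marker, if there is one. The set $J$ and these local matchings determine the pairing: start at a marker and follow the matchings until another marker is reached.

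A set of size $h$ has at most $\sqrt{h!}$ perfect matchings. If $u_v$ edges of $J$ meet $v$, then by $(*)$ the number of possible matchings at $v$ is at most
$$\sqrt{(d+1-u_v)!}\le\sqrt{(d+1)!}\;\Big(\frac e{d+1}\Big)^{u_v/2}.$$
Multiply over $v$ and sum over $J$. The number of realizable pairings is at most
$$\big((d+1)!\big)^{n/2}\Big(1+\frac e{d+1}\Big)^{nd/2}\le\big((d+1)!\,e^{e}\big)^{n/2}.$$

The number of all pairings is $1\cdot3\cdots(2k-1)$. This is at least $(2k/e)^k$, because $\log(2i-1)\ge\frac12\int_{2i-2}^{2i}\log z\,dz$. Comparing the two numbers proves (i). ∎

*(3.3) The construction for Theorem (3.1)(ii)*

Put $r=\lceil\sqrt d\,\rceil$ and $b=\lceil15a\lambda\rceil$, so that $e^{-b/(3a)}\le d^{-5}$. Define $\beta$ and $j$ by
$$\log\frac1\beta=100\Big(1+\frac{d+\log n}{r}\Big),\qquad j=\Big\lceil3a\log\frac2\beta\Big\rceil .$$
For any $C\ge0$, condition $(**)$ gives $2k\log n\le nd\lambda$. Hence $kj/n=O(\sqrt d\,\lambda)$, and we can choose an integer $\mu=O(\sqrt d\,\lambda)$ such that
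$$\frac{2kb}{\mu}\le\frac{k}{20\sqrt d},\qquad \frac{2kj}{\mu}\le\frac n{40}.\tag{$***$}$$

Let $V$ be a set of size $n$. The *auxiliary multigraph* on $V$, in which loops are allowed, is the edge-disjoint union of the five parts below. A *bundle* means $\mu$ parallel edges.

1. Two expanders $A$ and $L$ on $V$, with each edge replaced by a bundle.

2. A chain of layers. Put $N_i=\min(2^{i+1}k,n)$ for $0\le i\le p$, where $p$ is the first index with $N_p=n$. Since $\sum N_i<3n$, taking consecutive intervals in a cyclic order on $V$ gives sets $U_i$ of size $N_i$ which cover no vertex more than three times. Note that $|U_0|=2k$ and $U_p=V$. Take an expander $A_i$ on each $U_i$. For $i\ge1$, take a map $\varphi_i:U_i\to U_{i-1}$ with fibres of size at most two, and let $T_i$ consist of the edges $v\,\varphi_i(v)$, $v\in U_i$. Replace each edge of each $A_i$ and $T_i$ by a bundle. If $n=2k$, there is just one layer.

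3. The single edges $y\,\rho_i(y)$, for $y\in V$ and $1\le i\le r$, where the $\rho_i$ are permutations of $V$ to be chosen in (3.5). We say that these $r$ edges *belong to* $y$.

4. Three further expanders on $V$.

5. A Beneš network with $K=2^\ell$ inputs, where $\ell\ge1$ is least such that $K\ge k/\sqrt d$. This is a graph of maximum degree at most $4$, with $2\ell$ levels of $K$ vertices each, in which every bijection from the first level to the last is realized by disjoint paths [B]. List its vertices level by level and map them cyclically to $V$. Since $K\le n$, each level is mapped injectively.

Part 5 has maximum degree at most $4\lceil2\ell K/n\rceil=O(\sqrt d\,\lambda)$. So the auxiliary multigraph has maximum degree at most an integer $\Gamma=O(\sqrt d\,\lambda)$, which does not depend on $C$ or on the $\rho_i$.

Put $d_0=d-3\Gamma$, and let $F$ be a graph on $V$ given by Lemma (2.4). Let $G_0$ be the edge-disjoint union of $F$ and the auxiliary multigraph.

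It suffices to make the multigraph $G_0$ $k$-path-pairable. To see this, we use the lifting operation of [GMM2]. Start from $F$ and treat the auxiliary edges $uv$ one at a time, ignoring loops. For each, add a path $uwv$, where $w\ne u,v$ is not yet adjacent to $u$ or $v$ and has served as a middle vertex fewer than $\Gamma$ times. All degrees stay at most $d_0+3\Gamma=d$. There are at most $n\Gamma/2$ auxiliary edges, so at most $n/2+2d+2<n$ vertices are excluded, and $w$ exists. The resulting graph is simple, and edge-disjoint paths in $G_0$ give edge-disjoint paths in it with the same ends.

*(3.4) States and targets*

A *state* is a triple $(H,A',L')$ such that:

- $H$ is a spanning subgraph of $F$ with average degree $D\ge2\sqrt d$;
- $A'$ is obtained from the expander $A$ by deleting at most $k/(20\sqrt d)$ edges;
- $L'$ is obtained from the expander $L$ by deleting at most $n/40$ edges.

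Here each bundle counts as one edge. There are at most $2^{nd/2+an}\le2^{nd}$ states.

For each state, fix cores $W_A$ of $A'$ and $W_L$ of $L'$. Then
$$|V\setminus W_A|\le\frac n{20\sqrt d},\qquad |V\setminus W_L|\le\frac n{20}.$$
For $u\in W_A$, let $B(u)$ be the ball of radius $t(D-\sqrt d)$ about $u$ in $H[W_A]$, and put
$$S_0=\{u\in W_A:\ |B(u)|>n/d^4\}.$$

We claim that $|S_0|>n/d^4$. Otherwise, delete from $H$ all edges meeting $S_0\cup(V\setminus W_A)$. Their number is at most
$$d\Big(\frac n{d^4}+\frac n{20\sqrt d}\Big)\le\frac{n\sqrt d}2 .$$
The remaining spanning subgraph has average degree at least $D-\sqrt d$, and all its balls of radius $t(D-\sqrt d)$ have at most $n/d^4$ vertices. This contradicts Lemma (2.6).

The *targets* of the state are $S_0$ and the balls $B(u)$ with $u\in S_0$. There are at most $n+1$ of them, and each is a subset of $W_A$ with more than $n/d^4$ elements.

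Let $S$ be a target. By Lemma (2.2), all but at most $n/d$ vertices of $W_A$ are within distance $b$ of $S$ in $A'$. So the set $S'$ of vertices of $W_L$ within distance $b$ of $S$ in $A'$ has size at least $n/2$. Let $\widehat S$ be the set of vertices of $W_L$ within distance $j$ of $S'$ in $L'$. A second application of Lemma (2.2) gives
$$|W_L\setminus\widehat S|\le2n\,e^{-j/(3a)}\le\beta n .$$

None of these objects depends on the permutations $\rho_i$. Call a vertex $y$ *bad* for the state if there is a target $S$ such that $\rho_i(y)\in W_L\setminus\widehat S$ for at least $r/4$ indices $i$.

**(3.5) Lemma.** *There are permutations $\rho_1,\dots,\rho_r$ of $V$ such that every state has fewer than $n/5$ bad vertices.*

*Proof.* Choose the $\rho_i$ independently and uniformly at random. If a state has at least $n/5$ bad vertices, then we can assign a target $S_y$ to each vertex $y$, and find a set $Q$ of at least $rn/20$ pairs $(y,i)$, such that
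$$\rho_i(y)\in W_L\setminus\widehat{S_y}\qquad\text{for all }(y,i)\in Q .$$

Fix the state, the assignment and $Q$. Suppose that $q_i$ pairs of $Q$ have second coordinate $i$. By $(*)$, the conditions on $\rho_i$ hold with probability at most
$$\frac{(\beta n)^{q_i}}{n(n-1)\cdots(n-q_i+1)}\le(e\beta)^{q_i}.$$
The total probability of failure is therefore at most
$$2^{nd}\,(n+1)^n\,2^{rn}\,(e\beta)^{rn/20}.$$
The logarithm of this number, divided by $n$, equals
$$(d+r)\log2+\log(n+1)+\frac r{20}-5(r+d+\log n),$$
which is negative. ∎

*(3.6) PROOF of Theorem (3.1)(ii)*

Fix the $\rho_i$ as in Lemma (3.5), and let $k$ disjoint pairs of terminals be given. The first expander of part 4 links the terminals to $U_0$. It remains to realize an arbitrary pairing of $U_0$ by the other edges of $G_0$.

We join most of the pairs one at a time. At a given moment, let $H$ be the graph of unused edges of $F$, and let $D$ be its average degree. Call a walk *admissible* if it consists of unused edges, avoids parts 4 and 5, and has

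- at most $t(D-\sqrt d)$ edges in $F$;
- at most $2j$ edges in $L$;
- at most $2b$ edges in each of the graphs $A$, $A_i$, $T_i$;
- at most two edges in part 3.

Erasing the cycles of an admissible walk gives an admissible path with the same ends.

**Claim.** *Suppose that the pairs joined so far were joined by admissible paths, that $D\ge2\sqrt d$, and that more than $k/\sqrt d$ pairs remain. Then one of the remaining pairs can be joined by an admissible path.*

Call a bundle *full* if all its edges have been used. By $(***)$, at most $n/40$ bundles of $L$ are full, and at most $k/(20\sqrt d)$ bundles of each of $A$, $A_i$, $T_i$ are full. Deleting the full bundles of $A$ and $L$ thus gives a state $(H,A',L')$.

Remove from $V$ the following three sets.

- The bad vertices. There are fewer than $n/5$.
- The vertices $y$ with $\rho_i(y)\notin W_L$ for at least $r/4$ indices $i$. Since the $\rho_i$ are permutations, there are at most $4|V\setminus W_L|\le n/5$.
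- The vertices $y$ such that at least $r/4$ of the edges belonging to $y$ have been used. At most $2k\le n$ edges of part 3 have been used, so there are at most $4n/r\le n/10$.

Let $Y$ be the set that remains, so $|Y|\ge n/2$. For each $y\in Y$ and *every* target $S$, some unused edge belonging to $y$ ends in $\widehat S$. From there we reach $S$ by at most $j$ steps in $L'$, followed by at most $b$ steps in $A'$.

Any two vertices $y,y'\in Y$ can now be joined. Go from $y$ to some $u\in S_0$ in this way. Then go from $y'$ to some $v$ in the target $B(u)$. Finally, join $u$ to $v$ by at most $t(D-\sqrt d)$ edges of $H$.

Next we show that most vertices of $U_0$ can reach $Y$. Put $Y_p=Y$, and suppose that $Y_i\subset U_i$ has been defined, with $|Y_i|\ge N_i/4$. Delete the full bundles of $A_i$, and let $Y_i'$ be the set of vertices within distance $b$ of $Y_i$ in the remaining graph. A core of this graph contains at least $N_i/5$ vertices of $Y_i$. By Lemma (2.2),
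$$|U_i\setminus Y_i'|\le\frac k{10\sqrt d}+\frac{5N_i}{d^5}\le\frac{N_i}{2\sqrt d}.$$
If $i\ge1$, let $Y_{i-1}$ consist of the vertices $\varphi_i(v)$ such that $v\in Y'_i$ and the bundle $v\,\varphi_i(v)$ is not full. Then
$$|Y_{i-1}|\ge\frac12\Big(N_i-\frac{N_i}{2\sqrt d}-\frac k{20\sqrt d}\Big)\ge\frac{N_i}4\ge\frac{N_{i-1}}4,$$
and the induction continues.

At the last step we get $|U_0\setminus Y_0'|\le k/\sqrt d$. Hence some remaining pair has both ends in $Y_0'$. Each end reaches $Y$ using at most $b$ edges of each $A_i$ and one edge of each $T_i$. Joining the two vertices of $Y$ as above gives an admissible walk. This proves the Claim.

We now check that the condition $D\ge2\sqrt d$ never fails. Put
$$\Phi(D)=\int_{\sqrt d}^{D-\sqrt d}g(z)\,dz\quad\text{for }D\ge2\sqrt d,\qquad \Phi(D)=0\quad\text{otherwise}.$$
An admissible path decreases $D$ by at most $2t(D-\sqrt d)/n$. Since $g$ is positive and increasing, it decreases $\Phi$ by at most
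$$\frac2n\,t(D-\sqrt d)\,g(D-\sqrt d)\le\frac{2\log n}{n}.$$
At the start $D\ge d_0-1=d-O(\sqrt d\,\lambda)$, and so
$$\Phi(D)\ge\int_0^d\log z\,dz-O(\sqrt d\,\lambda^2)=\log d!-O(\sqrt d\,\lambda^2).$$
For a large enough absolute constant $C$, condition $(**)$ makes this greater than $2k\log n/n$. Thus $\Phi$ stays positive during up to $k$ steps. We can therefore apply the Claim until only $h\le k/\sqrt d\le K$ pairs remain.

Use the second expander of part 4 to link the first ends of these pairs to $h$ inputs of the Beneš network. Use the third to link their second ends to $h$ outputs. The Beneš network joins these inputs and outputs in the required order. All $k$ original pairs are now joined by edge-disjoint walks, and hence by edge-disjoint paths. ∎

*(3.7) Proof of Corollary B.*

If $\Delta(n)\le m-3$, then Theorem A (i) gives $(m-1)!<n\le42\,(m-2)!$, which is false for $m\ge43$.

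For the upper bound, take $d=m+\lceil2C\sqrt m\log m\rceil$. For large $m$ we have $n>(m-1)!\ge d^5$ and
$$\log d!\ge\log n+(d-m)\log m\ge\log n+C\sqrt d\,\log^2d .$$
So Theorem A (ii) applies.

By Stirling's formula, $\log n=m(\log m-1)+O(\log m)$, and hence $\log m=\log\log n-\log\log\log n+o(1)$. The two bounds just proved give
$$\frac{\log n}{\Delta(n)}=\log m-1+O\Big(\frac{\log^2m}{\sqrt m}\Big),$$
which is the stated expansion. ∎

## 4. Two examples

**(4.1) Example** (the obstruction is not one of distance)

In a path-pairable graph, the sum of the distances between paired vertices is at most the number of edges. We show that this condition does not imply Theorem A (i).

Let $d=2q$, and consider the undirected de Bruijn graph on the words of length $d-1$ in $q$ letters, with loops and repeated edges removed. It has $n=(d/2)^{d-1}$ vertices, maximum degree at most $d$, diameter at most $d-1$, and at least $qn-q^2$ edges. For $q\ge2$ and any pairing, the sum of the distances is at most
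$$(d-1)\,\frac n2=qn-\frac n2\le qn-q^2 .$$
So every pairing satisfies the distance condition. However, $n>42\,(d+1)!$ for large $d$, since $2<e$, and the graph is not path-pairable. In fact, by the count in (3.2), the proportion of realizable pairings is at most $(2/e+o(1))^{nd/2}$.

**(4.2) Example** (many pairs with a fixed degree)

Faudree, Gyárfás and Lehel [FGL1] showed that $k$-path-pairable graphs of maximum degree three exist for every $k$. Let $n(k,d)$ be the least order of a $k$-path-pairable graph of maximum degree at most $d$. For large $d$, and uniformly in $k\ge d!$, we have
$$n(k,d)=\Big(1+O\Big(\frac{\log d}{\sqrt d}\Big)\Big)\,\frac{2k\log k}{\log d!}.$$

The lower bound follows from Theorem (3.1)(i). For the upper bound, take
$$n=\Big\lceil\Big(1+\frac{C'\lambda}{\sqrt d}\Big)\frac{2k\log k}{\log d!}\Big\rceil .$$
Then $d^5\le2k\le n\le k\log k$, so $\log n=(1+O(1/d))\log k$. Condition $(**)$ therefore holds when $C'$ is a large enough absolute constant.
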